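# Minimax Regret of Adaptive Neyman Allocation given an Arbitrary Class of Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive Neyman allocation, also known as online variance reduction. A sequence of $T$ units with arbitrary fixed outcomes arrives, one randomly chosen outcome of each unit is observed, and we want an unbiased estimate whose variance is close to that of the best design in a class. We determine the minimax excess variance over classes of $N$ designs, which may use covariates and regression adjustments. For bounded outcomes its order is $\min\{\delta^{-2}\log N,\ (\log N)^{1/3}T^{2/3}\}$, where $\delta$ is the overlap of the competing design. One algorithm attains this rate for all $\delta$ at once and for any number of treatments. The lower bound holds for every adaptive sampling rule and every unbiased estimator. We also find the rate under a moment condition of any order $r>2$. As consequences, the regret against mixtures improves from $T^{4/5}$ to the optimal $T^{2/3}$, up to a logarithm, and the multigroup Neyman regret improves from $\sqrt T$ to $\log T$.

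**Keywords:** Online learning, Neyman allocation, importance sampling, adaptive experiments, minimax regret.

## 1. Introduction

This paper asks how much variance one loses by having to learn a sampling design while using it. We want to estimate

$$\tau=\sum_{t=1}^T\sum_{x}\mu_t(x)f_t(x),\tag{1}$$

where each $\mu_t$ is a probability distribution and the functions $f_t$ are unknown and arbitrary. In round $t$ we draw one point $X_t$ from a distribution of our choice and observe only $f_t(X_t)$. In a randomized experiment, $x$ is a treatment and $\tau$ is proportional to the average treatment effect. In stochastic optimization, $x$ is a data point. The *Neyman regret* is the variance of our estimate minus the variance under the best design in hindsight.

Consider first the work on experiments. Dai, Gradu and Harshaw (2023) compete with constant treatment probabilities. Their regret is $\sqrt T$, up to a sub-polynomial factor, when fourth moments are bounded above and second moments are bounded below. Noarov et al. (2025) obtain $\tilde O(\log T)$ under stronger two-sided bounds on the outcomes. With covariates, in the form of overlapping groups, their bound returns to $\tilde O(\sqrt T)$. Chen et al. (2025) add linear regression adjustments, and prove that $\sqrt T$ is the minimax rate for such estimators under their moment conditions. The assumptions of all three papers keep the optimal probabilities away from zero. For i.i.d. units, which we do not assume, see Neopane et al. (2025) and Li and Simchi-Levi (2026).

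The work on optimization makes no such overlap assumption. Borsos, Krause and Levy (2018) prove a regret $O(n^{1/3}T^{2/3})$ against all distributions on $n$ points. Against mixtures of $k$ given distributions, Borsos et al. (2019) obtain $\tilde O(T^{4/5})$. Neither bound comes with a matching lower bound.

To our knowledge, the minimax regret for a general class of designs was unknown, with or without overlap. In particular, it was open whether logarithmic regret survives covariates, and whether a different unbiased estimator could avoid the polynomial rates.

Our starting point is an idea of Carpentier and Munos (2012), who studied stratified sampling with $K$ i.i.d. strata. A Bernoulli stratum with small standard deviation $\sigma$ deserves only about $\sigma T/K$ samples, of which about $\sigma^3T/K$ are non-zero. An efficient sampler therefore cannot learn a standard deviation below $(K/T)^{1/3}$. Their algorithm keeps every stratum above the corresponding sampling floor, and their lower bound shows that this cost is unavoidable for their pseudo-risk. We show that the same balance governs arbitrary sequences and arbitrary classes, with $\log N$ in place of $K$.

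**Contributions:** A floor $\gamma$ on the sampling density costs about $\gamma T$ in variance. We prove that it also permits a learning rate of order $\gamma^2$, with no error term that grows with $T$. This trade-off leads to the following results.

- We give a rule for merging designs, including their regression adjustments, whose gain in variance pays for the noise of bandit feedback (Proposition 1).
- We build an algorithm that attains the optimal rate against each design of the class, without knowing the overlap of the best one (Theorem 1).
- We prove a matching lower bound for *all unbiased estimators*, not only inverse-probability-weighted ones (Theorem 2).
- We deduce that the bound of Borsos, Krause and Levy is optimal, and we improve the rates for mixtures and for groups. We also find the minimax rate for Hölder propensities (Section 5).

Section 2 fixes the notation and Section 3 analyzes a single round. Section 4 contains the algorithm and the two main theorems. Section 5 treats infinite classes. Complete proofs are in the appendices.

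## 2. Setting

Let $\mathcal X$ be a finite set. None of our upper bounds depends on its size. We write $\mu(g)=\sum_x\mu(x)g(x)$. The *table* $(f_t)_{t\le T}$ is fixed in advance and satisfies the following condition, for a known $r$.

**Assumption 1.** Either $2<r<\infty$ and $\sum_t\mu_t(|f_t|^r)\le T$, or $r=\infty$ and $|f_t|\le1$ for all $t$. We set $\kappa=1-2/r\in(0,1]$.

A *procedure* chooses each $X_t$ from the past observations and its own randomness, and finally outputs an estimate $\hat\tau$. It is *unbiased* if $\mathbb E\hat\tau=\tau$ for every table that satisfies Assumption 1.

A *design* for one round is a pair $(q,m)$. Here $q>0$ is a density, so $\mu(q)=1$, and $m:\mathcal X\to\mathbb R$ is a predictor. The design draws $X=x$ with probability $\mu(x)q(x)$ and returns

$$Y=\mu(m)+\frac{f(X)-m(X)}{q(X)}.$$

This estimate has mean $\mu(f)$ and variance

$$V(q,m;f)=\mu\Big(\frac{(f-m)^2}{q}\Big)-\big(\mu(f-m)\big)^2.$$

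We write $V_t(q,m)$ when $\mu=\mu_t$ and $f=f_t$.

We compete with $N\ge2$ *experts*. At the start of round $t$, expert $i$ announces a design $(q_t^i,m_t^i)$ with $|m_t^i|\le1$. These designs form an arbitrary fixed sequence, so they may depend on covariates. Each expert has a known *overlap* $\delta_i\in[0,1]$, meaning that $q_t^i\ge\delta_i$ for all $t$. The value $\delta_i=0$ is allowed. The regret against expert $i$ is

$$R_T(i)=\operatorname{Var}(\hat\tau)-\sum_{t=1}^TV_t(q_t^i,m_t^i).$$

**Definition 1.** Let $L=\log(N+1)$ and assume $L\le T$. The critical floor and the rate are

$$\gamma_*=\Big(\frac LT\Big)^{\frac{\kappa}{2+\kappa}},\qquad \Phi(\delta)=\frac{T^{1-\kappa}L^{\kappa}}{\max(\delta,\gamma_*)^{1+\kappa}}.\tag{2}$$

The function $\Phi$ is non-increasing, and $\Phi(\delta)=\gamma_*T$ for $\delta\le\gamma_*$.

**Motivation for the model.** Three problems fit this description.

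*Experiments.* Take $\mu_t$ uniform on $\{0,1\}$, $f_t(1)=y_t(1)$ and $f_t(0)=-y_t(0)$, where $y_t(0),y_t(1)$ are the potential outcomes. The average treatment effect is $2\tau/T$. A propensity $\pi$ corresponds to the density $q(1)=2\pi$, $q(0)=2(1-\pi)$. Then $2Y$ is the augmented inverse-probability-weighted estimate, and $m=0$ gives the Horvitz–Thompson estimate.

*Finite sums.* Take $\mu_t$ uniform on $n$ points and $m=0$, and let $f_t(x)$ be the norm of the $x$-th gradient. This gives the regret of Borsos, Krause and Levy (2018).

*Policy evaluation.* Let $\mu_t$ be the law of a trajectory under a target policy, $f_t$ its return, and $q^i_t$ the likelihood ratio of a behavior policy with the same support. This is behavior policy search (Hanna et al., 2017).

## 3. Merging designs: Analysis of one round

Fix $\mu$, a bound $B>0$, designs $(q_i,m_i)$ with $|m_i|\le B$, and probability weights $w_i$. We merge these designs into

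$$p=\sum_iw_iq_i,\qquad m\in\arg\min_{|g|\le B}\ \sum_iw_iV(q_i,m_i;g).\tag{3}$$

Thus $m$ is the outcome function on which the experts would have the smallest average variance. Finding it is a convex quadratic program. If all the $m_i$ vanish, we take $m=0$.

Define

$$h_i=\frac{m-m_i}{q_i}-\mu(m-m_i),\qquad a_i=\mu(q_ih_i^2).$$

Given $f$, put $e=f-m$. After drawing $X$ with density $p$, we can compute

$$\hat z_i=\frac{1}{p(X)}\Big[e(X)^2\Big(\frac1{p(X)}-\frac1{q_i(X)}\Big)-2e(X)h_i(X)\Big]-a_i.\tag{4}$$

**Proposition 1.** *Assume that $p\ge\gamma/2$ and $q_i\ge u_i$, where $0<u_i\le\gamma\le1$. Let $\eta_i=\gamma u_i/(108B^2)$. Then, for every $f$ with $|f|\le B$,*

$$\mathbb E\hat z_i=V(p,m;f)-V(q_i,m_i;f),\qquad|\eta_i\hat z_i|\le\tfrac12,\qquad\sum_i\frac{w_i}{\eta_i}\,\mathbb E\big[\exp(\eta_i\hat z_i)-1\big]\le0.$$

*Sketch of proof (the full proof is in Appendix A).* The merged design beats the average expert by at least $\sum_iw_ic_i$, where

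$$c_i=a_i+\mu\Big(\frac{e^2(q_i-p)^2}{p^2q_i}\Big).\tag{5}$$

The floors give $\eta_i\mathbb E\hat z_i^2\le c_i$. The gain from merging therefore cancels the second-order term of the exponential. ∎

### 3.1 General comments

**The choice of the predictor.** The variance is not jointly convex in $(q,m)$, a difficulty pointed out by Chen et al. (2025). Rule (3) uses only its convexity in the *outcome*. This lets us compete with the jointly optimal propensity and predictor.

**Link with mixability.** Proposition 1 is a bandit form of the mixability of Vovk (1990). Using curvature to pay for limited feedback also appears in van der Hoeven et al. (2022) and Saad and Blanchard (2023). Below we combine it with importance-weighted exponential weights (Auer et al., 2002), weights tilted by individual learning rates (Gaillard et al., 2014), and defensive mixtures (Hesterberg, 1995).

## 4. Algorithm NA-EW and a matching lower bound

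### 4.1 Algorithm NA-EW

NA-EW stands for Neyman allocation by exponential weights. It starts with a high floor, which it enforces by reserving half of its weight for experts of large overlap. It halves the floor only once it is far ahead of all these experts. That lead pays for the risk of the next phase.

Let $\gamma_j=2^{-j}$, and let $J\ge1$ be the first index with $\gamma_J\le\gamma_*$. Then $\gamma_J\ge\gamma_*/2$. Set $B_j=(2T\gamma_j/L)^{1/r}$. For $j\le J$ we have $B_j\ge1$, because $2\gamma_j\ge\gamma_*\ge L/T$.

> **Input:** $T$, $r$, the overlaps $\delta_i$.
>
> **Initialize:** Add an expert $0$ with $q=1$, $m=0$ and $\delta_0=1$. Whenever $\delta_i<\gamma_J$, replace $q_t^i$ by $(1-\gamma_J)q_t^i+\gamma_J$. Put $\bar\delta_i=\max(\delta_i,\gamma_J)$.
>
> **For** phases $j=1,\dots,J$, until round $T$ is over:
>
> Set $W_i=1/(N+1)$, $\ \eta_i=\gamma_j\min(\bar\delta_i,\gamma_j)/(108B_j^2)$ and $S=\{i:\bar\delta_i\ge\gamma_j\}$. Write $A=\sum_iW_i$ and $A_S=\sum_{i\in S}W_i$. In each round $t$:
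>
> 1. Let $\nu_i=\dfrac{W_i}{2A}+\dfrac{W_i\mathbf 1\{i\in S\}}{2A_S}$, and let $w$ be the probability vector with $w_i\propto\nu_i\eta_i$.
> 2. Play the merged design $(p_t,m_t)$ given by (3) with $B=B_j$, and record its estimate $Y_t$.
> 3. Compute $\hat z_i$ from (4), with $f_t$ clipped to $[-B_j,B_j]$. Multiply $W_i$ by $\exp(\eta_i\hat z_i)$.
> 4. If $j<J$ and $A_S\le\exp(-9L)$, go to the next phase.
>
> **Output:** $\hat\tau=\sum_tY_t$.

*Figure 1: Algorithm NA-EW. Clipping affects the weights only, and $Y_t$ uses the true observation.*

### 4.2 Upper bound on the regret of NA-EW

**Theorem 1.** *Under Assumption 1, NA-EW is unbiased. For a numerical constant $C$, it satisfies*

$$R_T(i)\le\frac C\kappa\,\Phi(\delta_i)\qquad\text{for every expert } i.$$

*Sketch of proof (the full proof is in Appendix B).* By Proposition 1, $\sqrt{AA_S}$ is a supermartingale within each phase. While expert $i$ is outside $S$, the regrets of successive phases are bounded by a geometric series. Once it belongs to $S$, every completed phase contributes a negative term, and the bounds telescope. ∎

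### 4.3 Lower bound

We use two layouts, both with uniform $\mu_t$. Layout A is a two-arm experiment whose first $K\ell$ rounds are cut into $K$ blocks of length $\ell$. Layout B has $2K$ points and no covariates.

**Proposition 2.** *Let $K,s,\ell$ be positive integers with $s\le\ell\le s^{(2+\kappa)/\kappa}$ and $K\ell\le T$. In each layout there are $2^K$ experts, with zero predictors and overlap $1/(50s)$, such that the following holds. For every unbiased procedure, some table satisfying Assumption 1 and some expert $i$ give*

$$R_T(i)\ge\frac{T^{1-\kappa}(K\ell)^\kappa}{50s}.$$

*In layout A, each expert's density at the point $1$ is constant on each block, and equals $1/s$ or $1/(50s)$. In layout B, each expert is a fixed density.*

*Sketch of proof (the full proof is in Appendix C).* As in Carpentier and Munos (2012), half of the mass has large variance and the rest forms $K$ strata with rare non-zero outcomes. We make only a small random fraction $\theta$ of these strata active. With $\sigma=1/s$, an oracle pays about $\theta\sigma$ per round for them. An information inequality, in the spirit of Wolfowitz (1947) and Godambe and Joshi (1965), shows that any unbiased procedure pays at least about $\sqrt\theta\,\sigma$. ∎

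**Theorem 2.** *There is a numerical constant $c>0$ with the following property. For all $r\in(2,\infty]$, $N\ge2$, $T\ge L$ and $\delta\in[0,1/50]$, there is a two-arm problem with at most $N$ experts, all of overlap at least $\delta$, such that*

$$\inf\ \sup\ \max_iR_T(i)\ge c\,\Phi(\delta).$$

*The infimum is over unbiased procedures, and the supremum is over tables satisfying Assumption 1.*

*Proof.* Let $\gamma=\max(50\delta,\gamma_*)\le1$. Take $K=\lfloor L\rfloor$, $s=\lfloor1/\gamma\rfloor$ and $\ell=\lfloor s^{(2+\kappa)/\kappa}\rfloor$. Then $2^K\le N$, $\ 1/(50s)\ge\delta$, and $K\ell\le L\gamma_*^{-(2+\kappa)/\kappa}=T$. Each rounding loses at most a factor $2$. Proposition 2 therefore gives a regret of at least

$$\tfrac1{50}\,T^{1-\kappa}(L/4)^\kappa(2\gamma)^{-1-\kappa}\ge c\,\Phi(\delta).\qquad∎$$

Theorems 1 and 2 match for every fixed $r$, with no logarithmic gap. The two most common cases are:

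| | $\delta\ge\gamma_*$ | $\delta\le\gamma_*$ |
|---|---|---|
| Bounded outcomes | $\delta^{-2}\log N$ | $T^{2/3}(\log N)^{1/3}$ |
| Bounded fourth moment | $\delta^{-3/2}\sqrt{T\log N}$ | $T^{4/5}(\log N)^{1/5}$ |

## 5. Best trade-off for infinite classes

### 5.1 Best trade-off

In this section $|f_t|\le1$ and $T\ge2$. The proofs are in Appendix D. For a nonparametric class, we balance the resolution of a net against its size.

**Theorem 3.** *Consider two arms and arbitrary covariates $z_t\in[0,1]^d$. Let $\alpha\in(0,1]$. Against Horvitz–Thompson designs whose propensity satisfies $|\pi(z)-\pi(z')|\le\|z-z'\|^\alpha$, the minimax regret is $\Theta\big(T^{\frac{d+2\alpha}{d+3\alpha}}\big)$, with constants depending on $d$ and $\alpha$.*

We now return to the problems of the Introduction.

**Corollary 1 (finite sums and mixtures).**

*(a) For even $n\le T$, the minimax regret against all distributions on $n$ points is $\Omega(n^{1/3}T^{2/3})$.*

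*(b) Consider mixtures of $k\ge3$ given distributions, one of them uniform, with $k\log T\le T$. A polynomial-time importance sampling algorithm has regret $O\big((k\log T)^{1/3}T^{2/3}\big)$. For some choice of the components, every unbiased procedure has worst-case regret $\Omega(k^{1/3}T^{2/3})$.*

**Corollary 2 (groups).** *Consider two arms and a finite family $\mathcal G$ of groups of units, with memberships revealed on arrival. Let $0<\gamma\le1$. A polynomial-time Horvitz–Thompson procedure satisfies, for every $G\in\mathcal G$ and every constant density $q\ge\gamma$,*

$$\sum_{t\in G}\big[\mathbb EV_t(p_t,0)-V_t(q,0)\big]\le\frac{109\log(|\mathcal G|(T+1))}{\gamma^2}.$$

If the overlap of the optimal designs is an unknown constant, one can let $\gamma$ tend to zero arbitrarily slowly with $T$.

**Corollary 3 (linear adjustment).** *Consider two arms and covariates $z_t$ in the unit ball of $\mathbb R^d$. A design consists of a constant propensity $\pi$ and predictors $m_t(x)=\langle\beta_x,z_t\rangle$ with $\|\beta_x\|\le1$. Let $D=(d+1)\log T$. One procedure has regret*

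$$O\Big(\min\Big\{\frac{D}{\min(\pi,1-\pi)^2},\ D^{1/3}T^{2/3}\Big\}\Big)$$

*against all such designs simultaneously.*

### 5.2 Discussion

**Non-degeneracy assumptions.** Corollary 3 shows that logarithmic regret needs no lower bound on individual outcomes. On the other hand, the lower bound on second moments in Dai et al. (2023) cannot be dropped. With fourth moments alone, Theorem 2 with $N=2$ gives a regret $\Omega(T^{4/5})$ against constant propensities.

**Unknown dynamics.** When all predictors vanish, NA-EW only samples from a mixture of the experts and evaluates their densities at $X_t$. It does not need $\mu_t$. For returns in $[-1,1]$, behavior policy search among $N$ policies thus has regret $O((\log N)^{1/3}T^{2/3})$. This holds whatever the length of an episode and the numbers of states and actions.

**Scope of the results.** The lower bound concerns the worst class of a given size, and particular classes can be easier. It does not cover biased estimators. Our algorithms know $T$, whereas the guarantees of Noarov et al. (2025) are anytime. NA-EW keeps one weight per expert, so the algorithms behind Theorem 3 and Corollary 3 are not polynomial-time in general.

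## 6. Conclusion

We determined the minimax regret of adaptive Neyman allocation as a function of the horizon, the number of designs, their overlap and the moments of the outcomes. The rate comes from the balance between the cost of a sampling floor and the speed of learning that it permits. Adapting to the overlap of the best design costs only a constant factor, and no unbiased estimator does better in the worst case.

Three questions remain.

- Are the factors $\log T$ in Corollaries 1–3 necessary?
- Can the rate of Theorem 1 be reached with only an optimization oracle for the class?
- What is the minimax excess mean squared error if bias is allowed?

## References

- P. Auer, N. Cesa-Bianchi, Y. Freund and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*, 2002.
- Z. Borsos, A. Krause and K. Levy. Online variance reduction for stochastic optimization. *COLT*, 2018.
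- Z. Borsos, S. Curi, K. Levy and A. Krause. Online variance reduction with mixtures. *ICML*, 2019.
- A. Carpentier and R. Munos. Minimax number of strata for online stratified sampling given noisy samples. arXiv:1205.4095, 2012.
- F. Chen, S. Ge, J. Qian and C. Harshaw. Sigmoid-FTRL: Design-based adaptive Neyman allocation for AIPW estimators. Preprint, 2025.
- J. Dai, P. Gradu and C. Harshaw. Clip-OGD: An experimental design for adaptive Neyman allocation in sequential experiments. *NeurIPS*, 2023.
- Y. Freund, R. Schapire, Y. Singer and M. Warmuth. Using and combining predictors that specialize. *STOC*, 1997.
- P. Gaillard, G. Stoltz and T. van Erven. A second-order bound with excess losses. *COLT*, 2014.
- V. Godambe and V. Joshi. Admissibility and Bayes estimation in sampling finite populations I. *Ann. Math. Statist.*, 1965.
- J. Hanna, P. Thomas, P. Stone and S. Niekum. Data-efficient policy evaluation through behavior policy search. *ICML*, 2017.
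- T. Hesterberg. Weighted average importance sampling and defensive mixture distributions. *Technometrics*, 1995.
- D. van der Hoeven, N. Zhivotovskiy and N. Cesa-Bianchi. A regret-variance trade-off in online learning. *NeurIPS*, 2022.
- A. Kolmogorov and V. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk*, 1959.
- J. Li and D. Simchi-Levi. Semiparametric efficiency in sequential experiments: Characterization and design via average propensity. arXiv:2606.31190, 2026.
- L. Lovász and S. Vempala. Fast algorithms for logconcave functions: Sampling, rounding, integration and optimization. *FOCS*, 2006.
- O. Neopane, A. Ramdas and A. Singh. Logarithmic Neyman regret for adaptive estimation of the average treatment effect. *AISTATS*, 2025.
- G. Noarov, R. Fogliato, M. Bertran and A. Roth. Stronger Neyman regret guarantees for adaptive experimental design. *ICML*, 2025.
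- E. M. Saad and G. Blanchard. Constant regret for sequence prediction with limited advice. *ALT*, 2023.
- J. Wolfowitz. The efficiency of sequential estimates and Wald's equation for sequential processes. *Ann. Math. Statist.*, 1947.

## Appendix A. Proof of Proposition 1

**Step 1. Expansion of the variance.** Under the law $q_i\mu$, the function $h_i$ is the centered version of $(m-m_i)/q_i$. Write $(f-m_i)/q_i=e/q_i+(m-m_i)/q_i$ and expand the variance of this sum:

$$V(q_i,m_i;f)=\mu(e^2/q_i)-\mu(e)^2+2\mu(eh_i)+a_i.\tag{6}$$

Also $V(p,m;f)=\mu(e^2/p)-\mu(e)^2$. Subtracting (6) gives $\mathbb E\hat z_i$, which proves the first claim.

**Step 2. The gain from merging.** By (6), the derivative of $g\mapsto\sum_iw_iV(q_i,m_i;g)$ at $m$ in the direction $e$ is $2\sum_iw_i\mu(eh_i)$. It is non-negative, because $m$ minimizes this function over a convex set containing $f$. Moreover, $p=\sum_iw_iq_i$ gives

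$$\sum_iw_i\frac{(q_i-p)^2}{p^2q_i}=\sum_i\frac{w_i}{q_i}-\frac1p.$$

With $c_i$ as in (5), it follows that

$$\sum_iw_i(\mathbb E\hat z_i+c_i)=-2\sum_iw_i\mu(eh_i)\le0.\tag{7}$$

**Step 3. Size of the estimates.** Put $D_i=B^2/(\gamma u_i)$. We have

$$|e|\le2B,\quad|h_i|\le\frac{4B}{u_i},\quad\Big|\frac1p-\frac1{q_i}\Big|\le\frac2{u_i},\quad a_i\le\mu\Big(\frac{(m-m_i)^2}{q_i}\Big)\le4D_i.$$

The three terms of (4) are therefore at most $16D_i$, $32D_i$ and $4D_i$ in absolute value. Since $\eta_i=1/(108D_i)$, this gives $|\eta_i\hat z_i|\le1/2$.

Next, $e^2/(pq_i)\le8D_i$. Hence

$$\mathbb E\hat z_i^2\le3\Big[\mu\Big(\frac{e^4(q_i-p)^2}{p^3q_i^2}\Big)+4\mu\Big(\frac{e^2h_i^2}{p}\Big)+a_i^2\Big]\le3D_i\big[8(c_i-a_i)+32a_i+4a_i\big]\le108D_ic_i.$$

As $\exp(y)\le1+y+y^2$ for $|y|\le1$, we obtain

$$\mathbb E\exp(\eta_i\hat z_i)-1\le\eta_i(\mathbb E\hat z_i+c_i).\tag{8}$$

This step does not use that $p$ is the mixture of the $q_i$.

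**Step 4. Conclusion.** Multiply (8) by $w_i/\eta_i$, sum over $i$, and apply (7). ∎

## Appendix B. Proof of Theorem 1

The variables $Y_t-\mu_t(f_t)$ are martingale differences. So $\hat\tau$ is unbiased and $\operatorname{Var}(\hat\tau)=\sum_t\mathbb EV_t(p_t,m_t)$. In Steps 1–4, the experts are those obtained after initialization. Define

$$C_j=\frac{B_j^2L}{\gamma_j^2}=(2T)^{1-\kappa}L^\kappa\gamma_j^{-1-\kappa},$$

so that $C_{j+1}\le4C_j$. Let $E_j$ be the event that phase $j$ is entered, possibly with no round left. Put $P_j=\mathbb P(E_j)$, with $E_{J+1}=\emptyset$.

**Step 1. A supermartingale.** Fix a phase $j$. The set $S$ contains expert $0$. Its members have the largest learning rate, and $\nu(S)\ge1/2$. Hence $w(S)\ge1/2$ and $p_t\ge\gamma_j/2$. Proposition 1 thus applies to the clipped outcome, with $u_i=\min(\bar\delta_i,\gamma_j)$.

Let $\Psi=\sqrt{AA_S}$, and mark the values after an update with a prime. Then

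$$\frac{\Psi'}{\Psi}\le\frac12\Big(\frac{A'}{A}+\frac{A_S'}{A_S}\Big)=\sum_i\nu_i\exp(\eta_i\hat z_i).$$

Since $\nu_i\propto w_i/\eta_i$, the right side has conditional mean at most $1$. From now on, $W_i$, $A$, $A_S$ and $\Psi$ denote the values at the end of the phase. As $\Psi\le1$ at the start of the phase, optional stopping gives

$$\mathbb E[\Psi\mathbf 1_{E_j}]\le P_j.\tag{9}$$

**Step 2. Estimated regret in a phase.** Let $Z_{ij}$ be the sum of the $\hat z_i$ over phase $j$, and zero outside $E_j$. On $E_j$ we have $\eta_iZ_{ij}=L+\log W_i$. Recall that $L\ge1$.

Suppose $i\in S$. Then $W_i\le A_S\le\Psi$, and $\log A_S\le-9L$ on $E_{j+1}$. Hence $\eta_iZ_{ij}\le L+\Psi-9L\mathbf 1_{E_{j+1}}$ on $E_j$. By (9),

$$\mathbb EZ_{ij}\le108C_j(2P_j-9P_{j+1}).\tag{10}$$

Suppose $i\notin S$. Then $j<J$. The quantity $A_S$ exceeds $\exp(-9L)$ at the start of the phase and before each update, and one update changes its logarithm by at most $1/2$. Therefore

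$$\log W_i\le\log A=2\log\Psi-\log A_S\le2(\Psi-1)+9L+\tfrac12.$$

By (9),

$$\mathbb EZ_{ij}\le\frac{11L}{\eta_i}=1188\,C_j\frac{\gamma_j}{\bar\delta_i}.\tag{11}$$

**Step 3. The cost of clipping.** There is no clipping when $r=\infty$, so let $r<\infty$. Consider one round of phase $j$. Write $B=B_j$, let $\bar f$ be the clipped outcome, and put $\Delta(f)=V(p,m;f)-V(q_i,m_i;f)$. Then

$$\Delta(f)=\mu\Big(\frac{(f-m)^2}{p}\Big)-\mu\Big(\frac{(f-m_i)^2}{q_i}\Big)+2\mu(f)\mu(m-m_i)-\mu(m)^2+\mu(m_i)^2.$$

Since $|m|,|m_i|\le B$, at every point where $|f|>B$ we have

$$(f-m)^2\le4f^2,\qquad(f-m_i)^2\ge(\bar f-m_i)^2,\qquad4B|f-\bar f|\le f^2.$$

Together with $p\ge\gamma_j/2$, this gives

$$\Delta(f)-\Delta(\bar f)\le\frac9{\gamma_j}\,\mu\big(f^2\mathbf 1\{|f|>B\}\big)\le\frac{9B^{2-r}}{\gamma_j}\,\mu(|f|^r).$$

By Assumption 1, the sum of these terms over the phase is at most $9TB_j^{2-r}/\gamma_j\le5C_j$.

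**Step 4. Summing over phases.** The phase of round $t$ is known before $X_t$ is drawn. By Proposition 1 and Step 3, phase $j$ therefore contributes at most $\mathbb EZ_{ij}+5C_jP_j$ to the regret.

Let $j_i$ be the first index with $\gamma_{j_i}\le\bar\delta_i$. Then $\gamma_{j_i}\ge\bar\delta_i/2$. For $j\ge j_i$, (10) bounds the contribution by

$$221C_jP_j-972C_jP_{j+1}\le221(C_jP_j-C_{j+1}P_{j+1}).$$

These terms sum to at most $221C_{j_i}$.

For $j<j_i$, (11) bounds the contribution by $1193\,C_j\gamma_j/\bar\delta_i$. Moreover,

$$\sum_{j<j_i}\gamma_j^{-\kappa}\le\frac{\bar\delta_i^{-\kappa}}{1-2^{-\kappa}}\le\frac2\kappa\,\bar\delta_i^{-\kappa}.$$

The total is $O(\kappa^{-1}T^{1-\kappa}L^\kappa\bar\delta_i^{-1-\kappa})$. Since $\bar\delta_i\ge\max(\delta_i,\gamma_*)/2$, this is $O(\Phi(\delta_i)/\kappa)$.

**Step 5. Back to the original experts.** Only the experts with $\delta_i<\gamma_J$ were modified, and for them $\Phi(\delta_i)=\gamma_*T$. Let $U$ be the total variance of such an expert before modification. By Jensen's inequality, Assumption 1 gives $\sum_t\mu_t(f_t^2)\le T$.

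If $U\ge T$, expert $0$ is at least as good, so $R_T(i)\le R_T(0)=O(\Phi(1)/\kappa)$. This suffices because $\Phi$ is non-increasing.

If $U<T$, note that the modification multiplies $1/q_t^i$ by at most $1+2\gamma_J$. It increases the total variance by at most

$$2\gamma_J\Big(U+\sum_t\big(\mu_t(f_t-m_t^i)\big)^2\Big)\le10\gamma_JT\le10\,\Phi(\delta_i).\qquad∎$$

## Appendix C. Proof of Proposition 2

**Step 1. The random table.** Put

$$T_0=K\ell,\qquad\sigma=1/s,\qquad\rho=s/\ell,\qquad b=\sigma/\sqrt\rho,\qquad\theta=1/50.$$

All outcomes after round $T_0$ are zero. We divide the cells $(t,x)$ with $t\le T_0$ into strata $0,1,\dots,K$.

- In layout A, stratum $k\ge1$ consists of the cells $(t,1)$ with $t$ in block $k$.
- In layout B, where $\mathcal X=\{1,\dots,2K\}$, stratum $k\ge1$ consists of the cells $(t,k)$.

The remaining cells form stratum $0$, which has mass $1/2$ in every round. Each other stratum has total mass $\ell/2$.

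On stratum $0$, let $f_t=\varepsilon_t$, where the $\varepsilon_t$ are independent uniform signs. Let $v_1,\dots,v_K$ be independent Bernoulli variables of mean $\theta$. If $v_k=1$, a uniformly random subset containing exactly a fraction $\rho$ of the cells of stratum $k$ receives the value $b$. This subset has $s$ cells in layout A and $Ks$ cells in layout B. All other outcomes are zero, and the strata are independent.

We have $b^2=\ell/s^3\le s^{2(1-\kappa)/\kappa}$. For $r=\infty$ this says $b\le1$. For $r<\infty$ it says $\rho b^r=\sigma^2b^{r-2}\le1$, so every realization satisfies $\sum_t\mu_t(|f_t|^r)\le T_0$.

Let $S_0=\sum_t\varepsilon_t$ and $S_1=\sum_k(v_k-\theta)$. Both are functions of the table, and

$$\tau-\mathbb E\tau=\frac{S_0}2+\frac{\ell\rho b}2S_1,\qquad\operatorname{Var}(\tau)=\frac{T_0}4+\frac{\theta(1-\theta)\sigma T_0}4.\tag{12}$$

**Step 2. The oracle.** There is one expert for each $v\in\{0,1\}^K$. Its density on stratum $k\ge1$ is $\sigma$ if $v_k=1$, and $\theta\sigma$ otherwise. On stratum $0$ its density is $2-\alpha_t$, where $\alpha_t\le1$ is its average density outside stratum $0$ in round $t$.

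Consider the expert that matches the table. We have $\mathbb E\alpha_t\le2\theta\sigma$, $\ \frac1{2(2-\alpha_t)}\le\frac{1+\alpha_t}4$ and $\mathbb E[\mu_t(f_t)^2]\ge\frac14$. Its expected total variance is therefore at most

$$\frac{T_0(1+2\theta\sigma)}4+\frac{\theta T_0}2\cdot\frac{\rho b^2}\sigma-\frac{T_0}4=\theta\sigma T_0.\tag{13}$$

**Step 3. What the procedure learns.** Let $\mathcal F$ be generated by the observations and the procedure's own randomness. The choices depend on the table only through observed values. So the law of the table given $\mathcal F$ is the prior conditioned on the values of the observed cells.

Put $\xi_k=\mathbb E[v_k\mid\mathcal F]$ and

$$M_0=\mathbb E[S_0\mid\mathcal F],\qquad M_1=\mathbb E[S_1\mid\mathcal F]=\sum_k(\xi_k-\theta).$$

The variable $M_0$ is the sum of the observed signs. The variables $M_0,\xi_1-\theta,\dots,\xi_K-\theta$ are the final values of centered martingales, of which at most one moves in each round. They are therefore orthogonal.

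Let $n_k$ be the expected number of samples in stratum $k$, and let $\bar n=\sum_{k\ge1}n_k$. Then $\mathbb EM_0^2=T_0-\bar n$.

Let $H_k$ be the event that the value $b$ is seen in stratum $k$. As long as only zeros have been seen there, a new cell equals $b$ with conditional probability at most $\theta\rho/(1-\theta)$. Hence $\mathbb P(H_k)\le\theta\rho n_k/(1-\theta)$. We have $\xi_k=1$ on $H_k$ and $\xi_k\le\theta$ otherwise. Since $\mathbb E\xi_k=\theta$,

$$\mathbb E(\xi_k-\theta)^2\le\mathbb E|\xi_k-\theta|=2(1-\theta)\mathbb P(H_k)\le2\theta\rho n_k.$$

Thus $\mathbb EM_1^2\le2\theta\rho\bar n$.

**Step 4. The information inequality.** We may assume that $\hat\tau$ has finite variance on each of our finitely many tables. It is $\mathcal F$-measurable, and unbiasedness means $\mathbb E[\hat\tau\mid f]=\tau$. For $a\in\{0,1\}$ it follows that

$$\mathbb E[\hat\tau M_a]=\mathbb E[\hat\tau S_a]=\mathbb E[\tau S_a].$$

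By (12), these two numbers are $T_0/2$ and $\theta(1-\theta)T_0\rho b/2$. In particular, $0<\bar n<T_0$. Apply Bessel's inequality to the centered orthogonal pair $(M_0,M_1)$, under the joint law of the table and the procedure:

$$\operatorname{Var}(\hat\tau)\ge\frac{T_0^2}{4(T_0-\bar n)}+\frac{\theta(1-\theta)^2\sigma^2T_0^2}{8\bar n}\ge\frac{T_0}4+(1-\theta)\sqrt{\frac\theta8}\,\sigma T_0.$$

The last step uses $T_0^2/(T_0-\bar n)\ge T_0+\bar n$ and the arithmetic–geometric mean inequality.

**Step 5. Regret.** The variance on a fixed table satisfies $\mathbb E\operatorname{Var}(\hat\tau\mid f)=\operatorname{Var}(\hat\tau)-\operatorname{Var}(\tau)$. By (12) and (13), the average regret against the matching expert is at least

$$\Big[(1-\theta)\sqrt{\theta/8}-\tfrac54\theta\Big]\sigma T_0=0.024\,\sigma T_0\ge\frac{T_0}{50s}.$$

Finally, multiply all the tables by $(T/T_0)^{1/r}$. They still satisfy Assumption 1. The same argument applies, with all variances multiplied by $(T/T_0)^{1-\kappa}$. Some table has a regret at least as large as the average. ∎

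## Appendix D. Proofs for Section 5

We use the following rounding twice. If $\bar\pi\in[0,1]$ and $|\bar\pi-\pi|\le\epsilon\le1$, then $\pi'=(\bar\pi+2\epsilon)/(1+4\epsilon)$ satisfies

$$\pi'\ge\frac{\pi+\epsilon}{1+4\epsilon},\qquad1-\pi'\ge\frac{1-\pi+\epsilon}{1+4\epsilon}.\tag{14}$$

As in Step 5 of Appendix B, replacing $\pi$ by $\pi'$ adds at most $20\epsilon T$ to a total variance that is at most $T$. Designs with a larger total variance are beaten by the design $\pi=1/2$, $m=0$.

**Proof of Theorem 3.** The Hölder class has an $\epsilon$-net in the supremum norm whose size has logarithm $O(\epsilon^{-d/\alpha})$ (Kolmogorov and Tikhomirov, 1959). After (14), its elements have overlap at least $2\epsilon/5$. Theorem 1 gives a regret $O(\epsilon T+\epsilon^{-2-d/\alpha})$. Take $\epsilon=T^{-\alpha/(d+3\alpha)}$. The condition $L\le T$ then holds for large $T$.

For the lower bound, use layout A with

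$$s=\lfloor T^{\alpha/(d+3\alpha)}\rfloor,\qquad\ell=s^3,\qquad K=\lfloor s^{1/\alpha}\rfloor^d.$$

Give the blocks distinct covariates on a grid of spacing $s^{-1/\alpha}$. The propensities of any one expert differ by less than $1/s$, so they satisfy the Hölder condition on the grid. McShane's extension, clipped to their range, places the expert in the class. Proposition 2 gives a regret of at least $Ks^2/50$, which has the stated order. ∎

**Proof of Corollary 1.** For (a), use layout B with $K=n/2$, $s=\lfloor(T/K)^{1/3}\rfloor$ and $\ell=s^3$. The lower bound in (b) follows by taking as components the point masses on $2\lfloor(k-1)/2\rfloor$ points and the uniform distribution.

For the upper bound, let $\gamma=\frac12(k\log T/T)^{1/3}$ and $\eta=\gamma^2/108$. For $\lambda$ in the simplex $\Lambda$, put $q_\lambda=(1-\gamma)\sum_j\lambda_jq^{(j)}+\gamma$, where the $q^{(j)}$ are the component densities. Start from the uniform probability measure on $\Lambda$ as weights.

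In each round, let $\bar\lambda$ be the mean of the normalized weights. Compute $\tilde\lambda\in\Lambda$ with $\mathbb E\|\tilde\lambda-\bar\lambda\|_1\le1/T$, conditionally on the past. Play $p=q_{\tilde\lambda}$ and $m=0$, and multiply the weight of each $\lambda$ by $\exp(\eta\hat z_\lambda)$.

With zero predictors, $\mathbb E\hat z_\lambda+c_\lambda=\mu\big(f^2(q_\lambda-p)/p^2\big)$. The weighted average of this quantity is at most $\|\bar\lambda-\tilde\lambda\|_1/\gamma^2$. By (8), the expected total weight grows by a factor at most $1+1/T$ per round, so it stays below $\exp(1)$.

Let $\lambda^*$ be a mixture at least as good as the uniform distribution, so that its total second moment is at most $T$. The set $(1-1/T)\lambda^*+\Lambda/T$ has initial weight $T^{1-k}$. By Jensen's inequality, the average regret against the $q_\lambda$ of this set is at most $(1+k\log T)/\eta$. Each of these densities is at least $(1-\gamma)(1-1/T)$ times the mixture $\lambda^*$, which costs $O(\gamma T+1)$. This proves the rate.

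It remains to compute $\tilde\lambda$. Since $\hat z_\lambda$ is concave in $\lambda$, the weights have a log-concave density, whose logarithm has oscillation at most $T$. Such a density on the simplex can be sampled within total variation $\beta$ in time polynomial in $k$, $T$ and $1/\beta$ (Lovász and Vempala, 2006). The average of $4kT^2$ independent samples with $\beta=1/(4T)$ has the required accuracy. ∎

**Proof of Corollary 2.** We use sleeping experts (Freund et al., 1997). There is one expert for each group and each of $T+1$ equally spaced propensities in $[\gamma/2,1-\gamma/2]$. The initial weights are uniform, and $\eta=\gamma^2/108$.

In round $t$, merge the experts whose group contains $t$, in proportion to their weights, and update only these experts. If there are none, play $q=1$. By Proposition 1, the total weight is a supermartingale. Jensen's inequality bounds the regret of each expert on its group by $\log(|\mathcal G|(T+1))/\eta$.

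On the interval $[\gamma/2,1-\gamma/2]$, the variance $V_t$ is $\gamma^{-2}$-Lipschitz in the propensity. Rounding to the grid therefore costs at most $\gamma^{-2}$ in total. ∎

**Proof of Corollary 3.** Round $\pi$ to a multiple of $1/T$ and apply (14) with $\epsilon=1/T$. This costs $O(1)$ and leaves an overlap of at least $\frac25(\min(\pi,1-\pi)+1/T)$.

Next, round $\beta_0$ and $\beta_1$ to a $T^{-2}$-net of the unit ball. Each $V_t$ changes by at most $4T^{-2}(1+1/\min q)=O(1/T)$. The resulting class has $L=O(D)$, and Theorem 1 applies if $L\le T$. If $L>T$, the design $\pi=1/2$, $m=0$ has regret at most $T$, which is within the claimed bound. ∎
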